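\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\GB}{\mathcal{GB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Generalized bent functions for an arbitrary modulus: their spectra, their existence, and the Hadamard criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized bent (gbent) functions $f:\F_2^n\rightarrow\Z_q$ have been completely described when $q$ is a power of two. We treat arbitrary $q$. For every even $q$ we determine which distributions of values and of Walsh values, taken up to sign, belong to a gbent function: the only constraints are those imposed by Fourier inversion and by Parseval's identity. For every $q$ we determine all numbers which occur as normalized Walsh values. This settles the existence problem for each $q$ and all sufficiently large $n$. In particular, gbent functions exist in some odd dimension if and only if $q$ is even and some odd power of $2$ has the form $\alpha\overline\alpha$ with $\alpha\in\Z[\zeta_q]$. Finally, we show that the characterization of Hod\v zi\'c, Meidl and Pasalic by rows of Hadamard matrices extends to an even modulus $q$ exactly when $-1$ is a power of $2$ modulo the odd part of $q$.
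\end{abstract}

\section{Introduction}

Write $\V_n=\F_2^n$, let $q\ge2$ be an integer, and put $\zeta_q=e^{2\pi\mathrm i/q}$. We write $\GB_n^q$, $n\ge1$, for the set of all functions from $\V_n$ to $\Z_q$. The {\it Walsh values} of $f\in\GB_n^q$ are the numbers
\[ \cH_f(u)=\sum_{x\in\V_n}\zeta_q^{f(x)}(-1)^{u\cdot x},\qquad u\in\V_n, \]
and $f$ is {\it generalized bent} ({\it gbent}) if all of them have absolute value $2^{n/2}$, see \cite{kus}. We say that $f$ is {\it regular} if every $2^{-n/2}\cH_f(u)$ is a root of unity. A gbent function yields a solution of the {\it norm equation}
\begin{equation}\label{norm}
\alpha\overline\alpha=2^n,\qquad \alpha\in\Z[\zeta_q].
\end{equation}

For $q=2^k$ every gbent function is regular \cite{mms}. Starting from this fact, Hod\v zi\'c, Meidl and Pasalic \cite[Theorem 1]{hmp} proved that, for even $n$, a function $f\in\GB_n^{2^k}$ is gbent if and only if at each point the Walsh values of its component functions form a row of a Sylvester-Hadamard matrix, multiplied by $\pm2^{n/2}$. They gave a similar criterion for odd $n$, and deduced a description of gbent functions as affine spaces of (semi-)bent functions. Equivalent conditions were found in \cite{txqf}. Later characterizations, such as those in \cite{crs,mtq}, also concern prime power moduli. For general even $q$, sufficient conditions were given in \cite{hp}, where their necessity was posed as a problem.

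For general $q$ the norm equation has further solutions, and one has to ask which of them come from gbent functions. This includes the question whether gbent functions exist at all. They do if $4\mid q$, or if $q$ and $n$ are both even, and they do not if $q$ is an odd prime power \cite{lff}. For the other odd $q$, spreads give examples in all large even dimensions, cf.\ \cite{dillon,swx}. Nonexistence results for the remaining parameters were obtained from (\ref{norm}) in \cite{lff}, and from vanishing sums of roots of unity in \cite{llm,lw}. For instance, Leung and Wang \cite{lw} exclude $n=3$ whenever $4\nmid q$. In the positive direction, Ong and Schmidt \cite{os} recently gave a construction, for even $n$ and $6\mid q$, in which the Walsh values involve products of two Gauss sums, and which yields functions that are not regular. Moreover, as reported in \cite{yd}, Li et al.\ have constructed bent functions $\Z_q^n\rightarrow\Z_q$ in the sense of \cite{ksw} with $n$ odd and $q\equiv2\pmod4$. We know that work only from \cite{yd}, and \cite{llm} only from the account in \cite{os}, so we claim no priority for particular parameters.

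In this paper we answer these questions for every $q$, once $n$ is large. For even $q$ we characterize the pairs formed by the distribution of the values and the distribution of the Walsh values of a gbent function, both up to sign (Theorem \ref{main}). We prove that there is no gbent function when $q$ and $n$ are both odd, whether or not (\ref{norm}) is solvable (Theorem \ref{oddodd}). Apart from this case and that of an odd prime power $q$, we show that {\it every} solution of the norm equation, multiplied by a large power of $2$, is a Walsh value of a gbent function (Theorem \ref{values}). The construction does not use Gauss sums. As a consequence we obtain the exact range of even moduli for which the criterion of \cite{hmp} characterizes gbent functions (Theorem \ref{rows}). Our constructions need very large $n$, and we do not determine the least dimension in which they are possible.

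The paper has four further sections. Section \ref{prel} contains notation and two algebraic lemmas. The characterization of spectra is proved in Section \ref{ifif}. Section \ref{exist} deals with individual Walsh values and with existence, and Section \ref{hada} with the Hadamard criterion. For the standard facts on cyclotomic fields which we use, see \cite{wash}.

\section{Preliminaries}\label{prel}

Let $\mu_q$ be the group of $q$th roots of unity, and put
\[ K=\Q(\zeta_q),\qquad \D=\Z[1/2],\qquad R=\D[\zeta_q]. \]
For $a\in\Z_q^*$, let $\sigma_a$ be the automorphism of $K$ with $\sigma_a(\zeta_q)=\zeta_q^a$. For $e\in\{0,1\}$ let
\[ \cU_e=\{\beta\in R:\ \beta\overline\beta=2^e\}. \]
The elements of $\cU_e$ are units of $R$. They are exactly the numbers $2^{-\lfloor n/2\rfloor}\alpha$, where $\alpha$ solves (\ref{norm}) and $n\equiv e\pmod 2$.

We identify every finite $\F_2$-space with some $\V_d$ by choosing a basis. For $\varphi:\V_d\rightarrow\mu_q$ we put
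\[ \wh\varphi(u)=2^{-d}\sum_x\varphi(x)(-1)^{u\cdot x},\quad\mbox{so that}\quad \varphi(x)=\sum_u\wh\varphi(u)(-1)^{u\cdot x}. \]
We call $\varphi=\zeta_q^f$ gbent if $f$ is gbent. Since $\sum_u|\wh\varphi(u)|^2=1$, this holds if and only if $|\wh\varphi|$ is constant.

By a {\it measure} we mean a finite formal sum $D=\sum_iw_i[a_i]$ with $a_i\in K$ and weights $0\le w_i\in\D$, subject to the conventions
\[ [0]=0,\qquad [-a]=[a]. \]
In other words, $D$ is a finitely supported function from $K^*/\{\pm1\}$ to $\D_{\ge0}$. It is a {\it distribution} if its total weight is $1$. Let $\Lambda(D)\subset K$ be the $\D$-module generated by the support of $D$, and define the {\it second moment}
\[ M(D)=\sum_iw_i\,a_i\otimes a_i\ \in K\otimes_\Q K. \]
The distribution of the values of $\varphi:\V_d\rightarrow\mu_q$ is $P_\varphi=2^{-d}\sum_x[\varphi(x)]$. Orthogonality of characters and Fourier inversion give
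\begin{equation}\label{pars}
M\Big(\sum_u[\wh\varphi(u)]\Big)=M(P_\varphi),\qquad \Lambda\Big(\sum_u[\wh\varphi(u)]\Big)=\Lambda(P_\varphi).
\end{equation}

A {\it move} is a replacement
\begin{equation}\label{move}
C+2w\big([a]+[b]\big)\ \longrightarrow\ C+w\big([a+b]+[a-b]\big),
\end{equation}
where $C$ is a measure, $a,b\in K$ and $0<w\in\D$. Moves preserve $M$ and $\Lambda$. Let $\sim$ be the equivalence relation which they generate. It is compatible with addition and with multiplication by positive elements of $\D$, and the case $a=b$ gives $4[a]\sim[2a]$. The first half of the next proof is the classical argument of Jordan and von Neumann on the parallelogram law.

\begin{lemma}\label{equiv}
If $M(D)=M(D')$ and $\Lambda(D)=\Lambda(D')$, then $D\sim D'$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda(D)$. Let $\mathcal G$ be the Grothendieck group of the monoid of $\sim$-classes of measures supported in $\Lambda$. It is a $\D$-module. For $a,b\in\Lambda$ let $B(a,b)=\frac14([a+b]-[a-b])\in\mathcal G$. Then $B$ is symmetric, $B(0,b)=0$ and $B(a,a)=[a]$. Applying (\ref{move}) to the pairs $(a+b,c)$ and $(a-b,c)$, we get
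\[ B(a+c,b)+B(a-c,b)=2B(a,b). \]
The case $c=a$ shows that the right side equals $B(2a,b)$. As $\Lambda=2\Lambda$, it follows that $B$ is biadditive, hence $\D$-bilinear. The module $\Lambda$ is free, so $\Lambda\otimes_\D\Lambda$ embeds in $K\otimes_\Q K$. Therefore $M(D)=M(D')$ implies that $D$ and $D'$ are equal in $\mathcal G$. This means that
\begin{equation}\label{cat}
D+C\sim D'+C
\end{equation}
for some measure $C$ supported in $\Lambda$.

It remains to cancel $C$. Consider the set of those $a\in\Lambda$ for which $ND\sim[a]+E$ for some positive integer $N$ and some measure $E$. It contains the support of $D$. By (\ref{move}) it is closed under sums, differences and halving, so it equals $\Lambda$. The same holds for $D'$. Hence for a large power of two $N$ there are measures $E,E'$ with $ND\sim C+E$ and $ND'\sim C+E'$. Using (\ref{cat}) $N$ times we get $ND+C\sim ND'+C$, and so
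\[ 2ND\sim ND+C+E\sim ND'+C+E\sim ND'+ND. \]
By symmetry $2ND'\sim ND+ND'$. Dividing by $2N$ gives $D\sim D'$.
\end{proof}

The second lemma arranges linear copies of a given set so that they meet in a prescribed way. It is modelled on Wilson's cyclotomic construction of difference families \cite{wilson}, with a local ring in the place of a finite field. Its last assertion is related to the theorem of Gruslys \cite{gruslys} that a subset of a hypercube, whose size is a power of two, tiles a larger hypercube.

\begin{lemma}\label{part}
Let $\emptyset\ne T\subseteq\V_d$, let $\theta:\V_d\rightarrow\F_{2^r}$ be an $\F_2$-linear map with no zero on $T$, and let $\pi_0,\pi_1:T\rightarrow\V_s$ be any maps. Then there exist
\begin{itemize}
\item a finite $\F_2$-space $X$, a subspace $X_0$ of codimension $r$, and a map $\chi:X\setminus X_0\rightarrow\V_s$,
\item an integer $c\ge0$ and two families $\cI_0,\cI_1$, each consisting of $(2^r-1)2^c$ injective linear maps $\V_d\rightarrow X$,
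\end{itemize}
such that for all $j\in\{0,1\}$ and $t\in T$, the map $\iota\mapsto\iota(t)$ is a bijection from $\cI_j$ onto $\chi^{-1}(\pi_j(t))$.

In particular, if $\pi_0$ is bijective, then the sets $\iota(T)$, $\iota\in\cI_0$, partition $X\setminus X_0$, and $|X_0|=2^{c+s}$.
\end{lemma}

\begin{proof}
Let $\F_{2^r}[z]$ be the polynomial ring in the variables $z_{j,i}$, $j\in\{0,1\}$, $1\le i\le d$, and let $\mathfrak m$ be the ideal which they generate. Fix $N>2|T|$, and put $X=\F_{2^r}[z]/\mathfrak m^N$ and $X_0=\mathfrak m/\mathfrak m^N$. The unit group of the ring $X$ is $X^*=X\setminus X_0$. The formula
\[ \lambda_j(t)=\theta(t)+\sum_{i=1}^dt_iz_{j,i} \]
defines injective $\F_2$-linear maps $\lambda_0,\lambda_1:\V_d\rightarrow X$. The $2|T|$ polynomials $\lambda_j(t)$, $t\in T$, have degree one and nonzero constant term. No two of them are proportional, because their linear parts are distinct and have coefficients in $\F_2$.

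We claim that they are linearly independent in the $\F_2$-space $X^*/(X^*)^2$. Otherwise a nonempty product $G$ of distinct ones is congruent to a square modulo $\mathfrak m^N$. A polynomial over $\F_{2^r}$ is a square if and only if all exponents in all its monomials are even. As $\deg G<N$, the polynomial $G$ is then itself a square, which contradicts unique factorization.

Hence there is a group homomorphism $\chi:X^*\rightarrow\V_s$ with $\chi(\lambda_j(t))=\pi_j(t)$ for all $j$ and $t\in T$. The index of its kernel $\Gamma$ is a power of two, so $|\Gamma|=(2^r-1)2^c$ for some $c\ge0$. Let $\cI_j$ consist of the maps $t\mapsto\gamma\lambda_j(t)$, $\gamma\in\Gamma$. The assertion follows from $\chi^{-1}(\pi_j(t))=\Gamma\lambda_j(t)$.
\end{proof}

We use such families to concatenate functions, in the spirit of the bent rectangles of \cite{agi}. Let $\varphi:\V_d\rightarrow\mu_q$, and let $\iota_y:\V_d\rightarrow X$ be injective linear maps indexed by the elements $y$ of an $\F_2$-space $Y$. The {\it concatenation of $\varphi$ along $(\iota_y)$} is the function $\psi(x,y)=\varphi(\iota_y^\top x)$ on $X\times Y$. The transposes $\iota_y^\top$ are surjective, so $P_\psi=P_\varphi$. Since $\psi(x,y)=\sum_t\wh\varphi(t)(-1)^{\iota_y(t)\cdot x}$, we have
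\begin{equation}\label{concat}
\wh\psi(u,v)=\frac1{|Y|}\sum_{(y,t):\ \iota_y(t)=u}(-1)^{v\cdot y}\,\wh\varphi(t).
\end{equation}

Finally we recall the known spread construction, see \cite{dillon,swx}.

\begin{lemma}\label{spread}
If $q$ is not a prime power, then for every sufficiently large $h$ there is a gbent function $\eta:\V_{2h}\rightarrow\mu_q$ with $\wh\eta(0)=2^{-h}$.
\end{lemma}

\begin{proof}
For large $h$, the number $2^h$ is a sum of prime divisors of $q$, with repetitions. So there are $\eps_1,\ldots,\eps_{2^h}\in\mu_q$ with sum $0$. Put $\eps_0=1$, let $U_0,\ldots,U_{2^h}$ be a spread of $\V_{2h}$, and let $\eta=\sum_i\eps_i1_{U_i}$. Then $2^h\wh\eta=\sum_i\eps_i1_{U_i^\perp}$, and the $U_i^\perp$ again form a spread. Thus both $\eta$ and $2^h\wh\eta$ take values in $\mu_q$ and are equal to $1$ at the origin.
\end{proof}

\section{Necessary and sufficient conditions on the spectrum}\label{ifif}

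To a gbent function $f\in\GB_n^q$ we attach the two distributions
\[ P_f=2^{-n}\sum_{x\in\V_n}\big[\zeta_q^{f(x)}\big],\qquad Q_f=2^{-n}\sum_{u\in\V_n}\big[2^{-\lfloor n/2\rfloor}\cH_f(u)\big]. \]
If $n\equiv e\pmod2$, then $Q_f$ is supported in $\cU_e$. The aim of this section is the following characterization.

\begin{theorem}\label{main}
Let $q$ be even and $e\in\{0,1\}$. Let $P$ and $Q$ be distributions supported in $\mu_q$ and in $\cU_e$, respectively. The following are equivalent.
\begin{itemize}
\item[(i)] For some $n\equiv e\pmod2$ there is a gbent function $f\in\GB_n^q$ with $P_f=P$ and $Q_f=Q$.
\item[(ii)] There is such a function for every sufficiently large $n\equiv e\pmod2$.
\item[(iii)] $M(Q)=2^eM(P)$ and $\Lambda(Q)=\Lambda(P)$.
\end{itemize}
\end{theorem}

We first show that moves can be carried out on the Fourier coefficients of a function without changing the distribution of its values. This gives a function with the required nonzero coefficients, and a last concatenation removes the zero coefficients. In the next two statements $q$ may be even or odd.

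\begin{lemma}\label{fly}
Let $\varphi:\V_d\rightarrow\mu_q$ satisfy $\wh\varphi(0)=0$, and let the support $T$ of $\wh\varphi$ be partitioned into singletons $\{t\}$ and pairs $\{t,t'\}$. Then there are a power of two $L\ge2$ and a $\mu_q$-valued function $\psi$ with $\wh\psi(0)=0$, $P_\psi=P_\varphi$ and
\[ L^{-2}\sum_\xi[L\wh\psi(\xi)]=\sum_{\{t\}}[\wh\varphi(t)]+\frac12\sum_{\{t,t'\}}\Big([\wh\varphi(t)+\wh\varphi(t')]+[\wh\varphi(t)-\wh\varphi(t')]\Big). \]
\end{lemma}

\begin{proof}
Define injections $\pi_0,\pi_1:T\rightarrow\V_{d+1}$ as follows. Put $\pi_0(t)=(t,0)$. Put $\pi_1(t)=(t',0)$ if $t$ is paired with $t'$, and $\pi_1(t)=(t,1)$ if $\{t\}$ is a singleton. As $0\notin T$, we may apply Lemma \ref{part} with an injective $\theta$, once for $r=d$ and once for $r=d+1$. Let $h_1$ and $h_2$ be the two resulting values of $|\cI_0|=|\cI_1|$. Since $2^d-1$ and $2^{d+1}-1$ are coprime, $\gcd(h_1,h_2)$ is a power of two. So there are integers $n_1,n_2\ge0$ such that $L=2(n_1h_1+n_2h_2)$ is a power of two.

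Let $X$ be the direct sum of $n_1$ copies of the first space and $n_2$ copies of the second. The families $\cI_0,\cI_1$ of all summands together give $L$ injective maps into $X$. We index them arbitrarily by a space $Y$ of size $L$, and let $\psi$ be the concatenation of $\varphi$ along them.

The points $\iota_y(t)$, $t\in T$, are nonzero. Hence $\wh\psi(0)=0$, and such points in different summands are different. By Lemma \ref{part} and the choice of $\pi_0,\pi_1$, the points $u$ for which (\ref{concat}) has a nonzero term are as follows.
\begin{itemize}
\item For each singleton $\{t\}$ there are $L$ points $u$ with a single term, of index $(y,t)$. Here $L\wh\psi(u,v)=\pm\wh\varphi(t)$ for all $L$ values of $v$.
\item For each pair $\{t,t'\}$ there are $L$ points $u$ with exactly two terms, of indices $(y,t)$ and $(y',t')$ with $y\ne y'$. Here $L\wh\psi(u,v)$ equals $\pm(\wh\varphi(t)+\wh\varphi(t'))$ for $L/2$ values of $v$, and $\pm(\wh\varphi(t)-\wh\varphi(t'))$ for the others.
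\end{itemize}
Adding these contributions gives the formula.
\end{proof}

\begin{proposition}\label{presc}
Let $\varphi_0$ be a $\mu_q$-valued function with $\wh\varphi_0(0)=0$, and put $P=P_{\varphi_0}$. Let $D$ be a measure with $M(D)=M(P)$ and $\Lambda(D)=\Lambda(P)$. Then for arbitrarily large powers of two $L$ there is a $\mu_q$-valued function $\varphi$ with
\begin{equation}\label{attain}
\wh\varphi(0)=0,\qquad P_\varphi=P,\qquad \sum_u[L\wh\varphi(u)]=L^2D.
\end{equation}
\end{proposition}

\begin{proof}
Call a measure {\it attainable} if it satisfies (\ref{attain}), in the place of $D$, for some $\varphi$ and some $L\in2^\Z$. Lemma \ref{fly} with singletons only shows that $L$ can then be taken arbitrarily large. Replacing $L$ by $L/2$, we also see that
\begin{equation}\label{halve}
\mbox{if $\sum w_i[2a_i]$ is attainable, then so is $\sum4w_i[a_i]$.}
\end{equation}
The measure $\sum_u[\wh\varphi_0(u)]$ is attainable, and it is equivalent to $D$ by (\ref{pars}) and Lemma \ref{equiv}. It is therefore enough to show that one side of (\ref{move}) is attainable if and only if the other is.

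Suppose that the left side is attainable. We may assume that $a,b\ne0$, since otherwise the two sides are equal. Take $L$ so large that $2wL^2$ is an integer. In the support of $\wh\varphi$ choose $2wL^2$ disjoint pairs $\{t,t'\}$ with $L\wh\varphi(t)=\pm a$ and $L\wh\varphi(t')=\pm b$, and regard the other points as singletons. Lemma \ref{fly} shows that the right side is attainable.

Suppose that the right side is attainable, and write $C=\sum w_i[c_i]$. We apply the moves
\[ w\big([a+b]+[a-b]\big)\longrightarrow\tfrac w2\big([2a]+[2b]\big),\qquad w_i[c_i]\longrightarrow\tfrac{w_i}4[2c_i]. \]
By what we have just proved, the resulting measure is attainable. By (\ref{halve}), so is $C+2w([a]+[b])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(iii) is (\ref{pars}), after rescaling. Multiplying $\zeta_q^f$ by $(-1)^{x_{n+1}x_{n+2}}$ increases $n$ by $2$ and changes neither $P_f$ nor $Q_f$. So (i) and (ii) are equivalent.

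Assume (iii). Since the weights of $P$ lie in $\D$, there is a function $\varphi_1$ with $P_{\varphi_1}=P$. As $q$ is even, the function $\varphi_0(x,z)=(-1)^z\varphi_1(x)$, $z\in\F_2$, takes values in $\mu_q$, and it satisfies $\wh\varphi_0(0)=0$ and $P_{\varphi_0}=P$. Proposition \ref{presc} with $D=2^{-e}Q$ gives a function $\varphi$ as in (\ref{attain}). The support $T$ of $\wh\varphi$ has size $2^s=2^{-e}L^2$. Replacing $\varphi(x)$ by $(-1)^z\varphi(x)$, with a further variable $z$, we may assume that the last coordinate is $1$ on $T$.

Apply Lemma \ref{part} with $r=1$, with the last coordinate as $\theta$, and with a bijection $\pi_0=\pi_1:T\rightarrow\V_s$. Write $X=\V_1\times X_0$, index $\cI_0$ by $Y=\V_c$, and let $\psi$ be the concatenation of $\varphi$ along $\cI_0$. By (\ref{concat}), $\wh\psi(u,v)=0$ for $u\in X_0$. Every $u\notin X_0$ equals $\iota_y(t)$ for a unique $(y,t)\in Y\times T$, and then $\wh\psi(u,v)=\pm2^{-c}\wh\varphi(t)$.

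Consequently $\psi(x_1,x_0,y)=(-1)^{x_1}\zeta_q^{f(x_0,y)}$ for a function $f$ on $X_0\times Y$, and $P_f=P$. The dimension of this space is $n=2c+s\equiv e\pmod2$. The Fourier coefficients of $\zeta_q^f$ are the numbers $\pm2^{-c}\wh\varphi(t)$, each $t\in T$ occurring $4^c$ times. So the numbers $2^{-\lfloor n/2\rfloor}\cH_f(\xi)$ are the numbers $\pm L\wh\varphi(t)\in\cU_e$, with the same multiplicities. Hence $f$ is gbent, and $Q_f=2^{-n}4^cL^2D=Q$.
\end{proof}

\begin{remark}
The equivalence of (i) and (ii) cannot hold for odd $q$. In that case $P_f$ determines the mean of $\zeta_q^f$, which has absolute value $2^{-n/2}$, and so $P_f$ determines $n$.
\end{remark}

\section{The Walsh values and the existence of gbent functions}\label{exist}

In this section we decide, for every $q$, which elements of $\cU_0$ and $\cU_1$ are normalized Walsh values. We begin with the cases in which none of them is.

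\subsection{Nonexistence for odd $q$}

The second assertion of the next theorem is known \cite{lff,lw}. We include its short proof.

\begin{theorem}\label{oddodd}
Let $q$ be odd, and suppose that $\GB_n^q$ contains a gbent function. Then $n$ is even, and $q$ is not a prime power.
\end{theorem}

\begin{proof}
Let $f$ be gbent, and put $A=\sum_x\zeta_q^{2f(x)}$. As $q$ is odd, $A=\sigma_2(\cH_f(0))$, and so $A\overline A=2^n$. By orthogonality of characters,
\[ \sum_u\cH_{3f}(u)\overline{\cH_f(u)}=2^nA,\qquad \sum_u\cH_f(u)^3\,\overline{\cH_f(u)}=2^n\sum_u\cH_f(u)^2=4^nA. \]
Cubing is additive modulo $3$, so $\cH_f(u)^3\equiv\cH_{3f}(u)\pmod{3\Z[\zeta_q]}$. Hence $(4^n-2^n)A\in3\Z[\zeta_q]$. If $n$ is odd, then $4^n-2^n\equiv-1\pmod3$, so $3$ divides $A$. This contradicts $A\overline A=2^n$.

If $q$ is a power of an odd prime $p$, then $1-\zeta_q$ generates a prime ideal above $p$. For $u\ne0$ we have $\cH_f(u)\equiv\sum_x(-1)^{u\cdot x}=0$ modulo this ideal. This is impossible, since $\cH_f(u)$ divides $2^n$.
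\end{proof}

\subsection{The Walsh values of gbent functions}

To apply Theorem \ref{main} we need distributions with matching second moments. For $a,b\in\Z_q^*$, let $\rho_{a,b}:K\otimes_\Q K\rightarrow K$ be the ring homomorphism $x\otimes y\mapsto\sigma_a(x)\sigma_b(y)$. Since $K/\Q$ is Galois, these homomorphisms separate the elements of $K\otimes_\Q K$. For $q'\mid q$ put $\Sigma_{q'}=\sum_{\eps\in\mu_{q'}}\eps\otimes\eps$. Then
\begin{equation}\label{vanish}
\rho_{a,b}(\Sigma_{q'})=0\quad\mbox{unless}\quad q'\mid a+b.
\end{equation}
For $\beta\in\cU_e$ we have $\rho_{a,-a}(\beta\otimes\beta)=\sigma_a(\beta\overline\beta)=2^e$, and therefore
\begin{equation}\label{orbit}
(\beta\otimes\beta)\,\Sigma_q=2^e\,\Sigma_q.
\end{equation}
For $e=0$ this identity will be enough. For $e=1$ more is needed, because the uniform distribution on $\mu_q$ need not have weights in $\D$.

\begin{lemma}\label{dyadic}
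Let $q$ be even and $\beta\in\cU_1$. Then there are distributions $P$ and $Q$, supported in $\mu_q$ and in $\cU_1$, such that $M(Q)=2M(P)$, $\Lambda(P)=\Lambda(Q)=R$, and $\beta$ is in the support of $Q$.
\end{lemma}

\begin{proof}
Put $\tau=\frac12\beta\otimes\beta$. For odd $j\ge1$, the number $\beta_j=2^{-(j-1)/2}\beta^j$ lies in $\cU_1$, and $\beta_j\otimes\beta_j=2\tau^j$. Let $\cA_0$ be the $\D$-span of the elements $\eps\otimes\eps$, $\eps\in\mu_q$. Let $\cA_1$ be the $\D$-span of the elements $\tau^j(\eps\otimes\eps)$ with $j\ge1$ odd. The map $\rho_{1,-1}$ sends all these generators to $1$. So $I=\rho_{1,-1}(\cA_0\cap\cA_1)$ is an ideal of $\D$, and $q\in I$ by (\ref{orbit}). We show that $I=\D$ by finding, for each odd prime $\ell\mid q$, an element of $I$ not divisible by $\ell$.

Let $q'$ be the largest divisor of $q$ prime to $\ell$, and let $\mathfrak l$ be a prime ideal of $R$ above $\ell$. Consider
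\[ G(Z)=\prod_{a,b\in\Z_q^*,\ q'\mid a+b}\big(Z-\rho_{a,b}(\tau)\big). \]
This polynomial is Galois invariant, so it lies in $\D[Z]$. By (\ref{vanish}), $G(\tau)\Sigma_{q'}=0$. If $q'\mid a+b$, then the order of $\zeta_q^{a+b}$ is a power of $\ell$, so $\zeta_q^{a+b}\equiv1\pmod{\mathfrak l}$. Thus $\sigma_b$ and $\sigma_{-a}$ agree on $R$ modulo $\mathfrak l$, and every root of $G$ is congruent to $1$ modulo $\mathfrak l$. The resultant $\delta\in\D$ of $G(Z)$ and $G(-Z)$ is, up to sign, a product of sums of two such roots. Hence $\ell\nmid\delta$.

Write $\delta=A_1(Z)G(Z)+A_2(Z)G(-Z)$ with $A_1,A_2\in\D[Z]$, and put $E(Z)=A_2(Z)G(-Z)$. Then $E(\tau)\Sigma_{q'}=\delta\Sigma_{q'}$ and $E(-\tau)\Sigma_{q'}=0$. Since $E(Z)-E(-Z)$ contains only odd powers of $Z$,
\[ \delta\Sigma_{q'}=\big(E(\tau)-E(-\tau)\big)\Sigma_{q'}\in\cA_0\cap\cA_1. \]
So $\delta q'\in I$, and we conclude that $I=\D$.

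We thus have an identity
\[ \sum_{\eps\in\mu_q}w_\eps\,\eps\otimes\eps=\sum_{j\in J}\sum_{\eps\in\mu_q}w_{j,\eps}\,\tau^j(\eps\otimes\eps),\qquad \sum_\eps w_\eps=\sum_{j,\eps}w_{j,\eps}=1, \]
with coefficients in $\D$ of either sign, where $J$ is a finite set of odd positive integers. Enlarging $J$, we may assume that $1\in J$ and that $|J|$ is a power of two. Let $N$ be a large power of two congruent to $1$ modulo the odd part of $q$. Then $w=(N-1)/q$ lies in $\D$. Put
\[ P=\frac1N\sum_\eps(w_\eps+w)[\eps],\qquad Q=\frac1N\sum_{j,\eps}\Big(w_{j,\eps}+\frac w{|J|}\Big)[\beta_j\eps]. \]
For large $N$ all coefficients are positive, and in both sums they add up to $1$. The above identity and (\ref{orbit}) give $M(Q)=2M(P)$. Finally $\Lambda(P)=R$ and $\Lambda(Q)=\sum_j\beta_jR=R$.
\end{proof}

We can now show that there is no obstruction other than those of Theorem \ref{oddodd}.

\begin{theorem}\label{values}
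Let $e\in\{0,1\}$. Suppose that $q$ is even, or that $e=0$ and $q$ is not a prime power. Then for every $\beta\in\cU_e$ and every sufficiently large $n\equiv e\pmod2$, there are a gbent function $f\in\GB_n^q$ and a point $u\in\V_n$ with
\[ \cH_f(u)=2^{\lfloor n/2\rfloor}\beta. \]
\end{theorem}

\begin{proof}
For even $q$ the sign of $\beta$ does not matter, as we may replace $f$ by $f+q/2$. So the case $e=1$ follows from Lemma \ref{dyadic} and Theorem \ref{main}.

Let $e=0$. List the elements of $\mu_q$, and append copies of the groups $\mu_p$, for primes $p\mid q$, so that the length of the list is a power of two $N$. This is possible because $q$ is even or has two prime divisors. The list defines a function $\varphi_0$ with $\wh\varphi_0(0)=0$. Put
\[ P=P_{\varphi_0},\qquad Q=P+\frac1N\sum_{\eps\in\mu_q}\big([\beta\eps]-[\eps]\big). \]
Then $Q$ is a distribution supported in $\cU_0$, and its support contains $\beta$. We have $\Lambda(Q)=\Lambda(P)=R$, and $M(Q)=M(P)$ by (\ref{orbit}). For even $q$ we conclude by Theorem \ref{main}.

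Let $q$ be odd. Proposition \ref{presc} with $D=Q$ gives a function $\varphi:\V_d\rightarrow\mu_q$ such that the support $T$ of $\wh\varphi$ avoids $0$ and has size $2^s=L^2$, and $|\wh\varphi|=1/L$ on $T$. Here $L$ is as large as we wish. Apply Lemma \ref{part} with $r=d$, a bijective $\theta$, and a bijection $\pi_0=\pi_1:T\rightarrow\V_s$. Write $X=X_0\times X_1$. Let $Y=Y_0\times\V_r$ with $Y_0=\V_c$, and index $\cI_0$ by $Y\setminus Y_0$. The space $X_0\times Y_0$ has large even dimension $2c+s$, so it carries a gbent function $\eta$ by Lemma \ref{spread}. For $x=(x_0,x_1)\in X$ and $y\in Y$ put
\[ \psi(x,y)=\left\{\begin{array}{ll}\varphi(\iota_y^\top x)&\mbox{if }y\notin Y_0,\\ \eta(x_0,y)&\mbox{if }y\in Y_0.\end{array}\right. \]
The Fourier coefficients of $\psi(\cdot,y)$ are supported in $\iota_y(T)$ in the first case, and in $X_0$ in the second. The sets $\iota_y(T)$ partition $X\setminus X_0$. Hence, with $v_0$ the $Y_0$-component of $v$,
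\[ |Y|\,\wh\psi(u,v)=\left\{\begin{array}{ll}(-1)^{v\cdot y}\,\wh\varphi(t)&\mbox{if }u=\iota_y(t),\ t\in T,\\ 2^c\,\wh\eta(u,v_0)&\mbox{if }u\in X_0.\end{array}\right. \]
Both expressions have absolute value $1/L$, so $\psi$ is gbent. Its dimension $n=2r+2c+s$ is even, and $2^{n/2}=L|Y|$. Choose $t$ with $L\wh\varphi(t)=\pm\beta$ and any $y\notin Y_0$. As $y\ne0$, we get $2^{n/2}\wh\psi(\iota_y(t),v)=\beta$ for a suitable $v$. Multiplying $\psi$ by the functions of Lemma \ref{spread}, in new variables, gives all sufficiently large even dimensions.
\end{proof}

\subsection{The existence problem}

For large even $n$, gbent functions exist if and only if $q$ is not an odd prime power, as recalled in the introduction. For odd $n$, Theorems \ref{oddodd} and \ref{values} together with (\ref{norm}) give the following answer.

\begin{corollary}\label{cor}
For every $q\ge2$ the following are equivalent.
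\begin{itemize}
\item[(i)] $\GB_n^q$ contains a gbent function for some odd $n$.
\item[(ii)] $\GB_n^q$ contains a gbent function for every sufficiently large odd $n$.
\item[(iii)] $q$ is even, and $\alpha\overline\alpha=2^j$ for some $\alpha\in\Z[\zeta_q]$ and some odd $j$.
\end{itemize}
\end{corollary}

\begin{example}\label{ex1}
Suppose that $q$ is even, and that $2$ has odd order $j$ modulo some odd prime $p\mid q$. Then (iii) holds, with $\alpha$ the Gauss sum of a character of order $p$ of $\F_{2^j}^*$. Condition (iii) also holds whenever $30\mid q$, with $\alpha=(\sqrt5+\sqrt{-3})/2$. So gbent functions in odd dimension exist for $q=14$ and $q=30$. They do not exist for $q=15$, although the norm equations for $15$ and $30$ are the same.

If $q=2p^a$ and $2$ has even order modulo $p$, then the primes of $K$ above $2$ are unramified and fixed by complex conjugation, so (iii) fails. Hence gbent functions into $\Z_{2p^a}$ exist in some odd dimension if and only if $2$ has odd order modulo $p$.
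\end{example}

\begin{example}
For $q=14$ let $\beta=(1+\sqrt{-7})/2$ and $\tau=\frac12\beta\otimes\beta$. Every $\rho_{a,b}$ maps $\tau+\tau^{-1}$ to $2$ or to $-3/2$, so $4(\tau^3+\tau^{-3})-(\tau+\tau^{-1})=6$. By (\ref{orbit}) and Theorem \ref{main}, in every large odd dimension there is a gbent function with
\begin{align*}
128P_f&=30[1]+14\sum_{\eps\in\mu_7}[\eps],\\
128Q_f&=20\big([\beta^3/2]+[\overline\beta^3/2]\big)-5\big([\beta]+[\overline\beta]\big)+7\sum_{\eps\in\mu_7}\big([\beta\eps]+[\overline\beta\eps]\big).
\end{align*}
\end{example}

\begin{remark}
Let $q=2m$ with $m$ odd, and let $f\in\GB_n^q$ be gbent. Then $f(x)+2\sum_iy_i^2$ is a bent function from $\Z_2^n\times\Z_m^n\cong\Z_q^n$ to $\Z_q$ in the sense of \cite{ksw}. So under condition (iii) of Corollary \ref{cor}, such functions exist for all large odd $n$. By \cite{ksw}, they do not exist for odd $n$ if $-1$ is a power of $2$ modulo $m$. For $q=2p^a$ they therefore exist in large odd dimension if and only if $2$ has odd order modulo $p$.
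\end{remark}

The restriction to large $n$ in Corollary \ref{cor} cannot be dropped. For $q=14$ and $n=3$ the norm equation is solvable, but there is no gbent function \cite{lw}. Our proof increases the dimension enormously at each use of Lemma \ref{fly}. The least odd dimension for a given $q\equiv2\pmod4$ remains to be determined.

\section{Gbent conditions in terms of Hadamard matrices}\label{hada}

We return to the criterion of \cite{hmp}. Let $q=2^km$ with $k\ge1$ and $m$ odd. Every $f\in\GB_n^q$ has a unique representation
\[ f=m\,(a_0+2a_1+\cdots+2^{k-1}a_{k-1})+2^kb, \]
with Boolean functions $a_l$ and $b:\V_n\rightarrow\Z_m$. For $0\le i<2^{k-1}$, with binary digits $i_0,\ldots,i_{k-2}$, put
\[ W_i(u)=\sum_{x\in\V_n}\zeta_m^{b(x)}(-1)^{a_{k-1}(x)\oplus i_0a_0(x)\oplus\cdots\oplus i_{k-2}a_{k-2}(x)\oplus u\cdot x}, \]
and let $\cW(u)=(W_0(u),\ldots,W_{2^{k-1}-1}(u))$. Let $H_{2^l}^{(r)}$ be row $r$ of the Sylvester-Hadamard matrix of order $2^l$; its entry in position $i$ is $(-1)^{i_0r_0\oplus\cdots\oplus i_{l-1}r_{l-1}}$.

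We say that $f$ satisfies the {\it Hadamard criterion} if for each $u\in\V_n$ there are an index $r$ and $\eps\in\mu_{2m}$ such that
\begin{itemize}
\item for even $n$: $\cW(u)=2^{n/2}\eps H_{2^{k-1}}^{(r)}$;
\item for odd $n$: $k\ge2$, and $\cW(u)$ equals $2^{(n+1)/2}\eps\,(H_{2^{k-2}}^{(r)},\mathbf 0)$ or $2^{(n+1)/2}\eps\,(\mathbf 0,H_{2^{k-2}}^{(r)})$.
\end{itemize}
For $m=1$ this is the condition of \cite[Theorem 1]{hmp}, so that theorem is the case $m=1$ of (i) and (ii) below. The proof of (i) follows \cite{hmp}, over $\Q(\zeta_m)$ instead of $\Q$, and (ii) is the usual self-conjugacy argument, cf.\ \cite{ksw,mms}. The main point is the converse (iii), of which some cases with $6\mid q$ also follow from \cite{os}.

\begin{theorem}\label{rows}
Let $q=2^km$ with $k\ge1$ and $m$ odd.
\begin{itemize}
\item[(i)] A function $f\in\GB_n^q$ satisfies the Hadamard criterion if and only if it is gbent and regular.
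\item[(ii)] If $2^j\equiv-1\pmod m$ for some $j$, then every gbent function in $\GB_n^q$ satisfies the Hadamard criterion.
\item[(iii)] If there is no such $j$, then for every sufficiently large even $n$ some gbent function in $\GB_n^q$ violates the Hadamard criterion. The same holds for every sufficiently large odd $n$, provided that gbent functions exist in some odd dimension.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $u$. For $0\le j<2^{k-1}$, let $S_j\in\Z[\zeta_m]$ be the sum of $\zeta_m^{b(x)}(-1)^{a_{k-1}(x)\oplus u\cdot x}$ over those $x$ with $\sum_{l\le k-2}2^la_l(x)=j$. Then
\[ \cH_f(u)=\sum_jS_j\zeta_{2^k}^j,\qquad \cW(u)=\sum_jS_jH_{2^{k-1}}^{(j)}. \]
The powers $\zeta_{2^k}^j$ form a basis of $K$ over $\Q(\zeta_m)$, and the rows of the Hadamard matrix are linearly independent. So each of $\cH_f(u)$ and $\cW(u)$ determines the $S_j$. The roots of unity in $K$ are the numbers $\eps\zeta_{2^k}^r$ with $\eps\in\mu_{2m}$ and $0\le r<2^{k-1}$. This proves (i) for even $n$.

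Let $n$ be odd. If $2^{-n/2}\cH_f(u)$ is a root of unity, then $\cH_f(u)^2$ generates the ideal $(2^n)$. So $2$ ramifies in $K$, and $k\ge2$. For $k\ge2$ we have $1+\mathrm i\in K$. Hence $2^{-n/2}\cH_f(u)$ is a root of unity if and only if $\cH_f(u)\in2^{(n-1)/2}(1+\mathrm i)\mu_q$, that is,
\[ \cH_f(u)=2^{(n-1)/2}\eps\big(\zeta_{2^k}^r\pm\zeta_{2^k}^{r+2^{k-2}}\big),\qquad \eps\in\mu_{2m},\quad 0\le r<2^{k-2}. \]
The claim follows, because the sum and the difference of the rows $r$ and $r+2^{k-2}$ of the matrix of order $2^{k-1}$ are $2(H_{2^{k-2}}^{(r)},\mathbf 0)$ and $2(\mathbf 0,H_{2^{k-2}}^{(r)})$.

(ii) The decomposition group of $2$ consists of the $\sigma_a$ for which $a$ is a power of $2$ modulo $m$. So the hypothesis says that complex conjugation fixes every prime ideal of $\Z[\zeta_q]$ above $2$. If $\alpha$ solves (\ref{norm}), then $(\alpha)=(\overline\alpha)$. Thus $2^{-n}\alpha^2=\alpha/\overline\alpha$ is an algebraic integer all of whose conjugates have absolute value $1$, and so it is a root of unity. Hence every gbent function is regular, and (i) applies.

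(iii) Now there is a prime ideal $\mathfrak p\ne\overline{\mathfrak p}$ above $2$. Let $\alpha$ generate a positive power of $\mathfrak p$. Then $\gamma=\alpha/\overline\alpha$ lies in $\cU_0$ and is not a root of unity. Theorem \ref{values}, applied to $\gamma$, gives gbent functions which are not regular in all large even dimensions. If gbent functions exist in some odd dimension, choose $\beta\in\cU_1$. At least one of $\beta/\sqrt2$ and $\beta\gamma/\sqrt2$ is not a root of unity, and we apply Theorem \ref{values} to $\beta$ or to $\beta\gamma$ accordingly.
\end{proof}

\begin{remark}
The sufficient conditions of \cite{hp} for general even $q$ use differently defined component functions, but for even $n$ they also force regularity. So they fail to be necessary for every $q$ as in Theorem \ref{rows}(iii).
\end{remark}

\end{document}
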